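\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSO}{\mathrm{MSO}_1}
\newcommand{\CMSO}{\mathrm{CMSO}_1}
\newcommand{\CMSOtwo}{\mathrm{CMSO}_2}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\EqGC}{\mathsf{EqGC}}
\newcommand{\Tie}{\mathsf{Tie}}
\newcommand{\CC}{\mathscr C}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\drw}{drw}
\DeclareMathOperator{\ctw}{ctw}
\DeclareMathOperator{\gcw}{gcw}
\DeclareMathOperator{\cbl}{cbl}
\DeclareMathOperator{\gcl}{gcl}

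\title{\bfseries Distance Rank-Width and Model Checking for\\ Monadic Second-Order Logic with Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Ordyniak, and Siebertz proved that counting monadic second-order logic with a shortest-path predicate $\SP$ is tractable on graphs of bounded treewidth or cliquewidth that have no long geodesic cycles.
We replace this hypothesis by a strictly weaker one, which is best possible in the sense of monadic dependence.

The \emph{distance rank-width} of a graph is defined like its rank-width, but from the real distance matrix.
We show that model checking, optimization, and counting for $\CMSO[\SP]$ are fixed-parameter tractable parameterized by formula length plus distance rank-width.
The same holds for $\CMSOtwo[\SP]$ when treewidth is added to the parameter.
A class is monadically dependent for either logic exactly when the corresponding parameter is bounded.

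For minor-closed classes we obtain a dichotomy.
Such a class has bounded distance rank-width if it excludes a subdivision of some bundle of parallel edges and a subdivision of the multigraph $K_4/e$.
Otherwise, a fixed $\MSO[\SP]$ sentence is NP-hard on its colored members.
In particular, the meta-theorem holds on outerplanar and, more generally, $K_{2,4}$-minor-free graphs.
There it gives quadratic-time algorithms for \textsc{Geodetic Set}, \textsc{Mutual Visibility}, \textsc{Isometric Path Partition}, and other problems.
\end{abstract}

\noindent\textbf{Keywords:} monadic second-order logic, shortest paths, rank-width, distance matrix, monadic dependence, minor-closed classes.

\section{Introduction}

\paragraph{Courcelle's theorem and shortest paths.}
Problems definable in counting monadic second-order logic are tractable on graphs of bounded treewidth~\cite{Cou90}.
If only vertex sets are quantified, bounded cliquewidth suffices~\cite{CMR00}.
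Many problems about shortest paths escape these theorems.
For example, \textsc{Geodetic Set} is NP-hard at constant pathwidth~\cite{Tal25}, and \textsc{Isometric Path Partition} is $\mathrm W[1]$-hard parameterized by treewidth~\cite{CDFMT25}.

Chakraborty, Ordyniak, and Siebertz~\cite{COS26} treat such problems by adding two atoms to the logic.
The atom $\SP(P,x,y)$ holds if $G[P]$ is a shortest $x$-$y$ path.
The atom $\EqGC(C,x,y,u,v)$ holds if $G[C]$ is a geodesic cycle through $x,y,u,v$ and $d(x,y)=d(u,v)$.
Their main result~\cite[Theorem~1.1]{COS26} gives fixed-parameter algorithms for $\CMSOtwo[\SP,\EqGC]$ with respect to bag-connected treewidth $\ctw$, and for $\CMSO[\SP,\EqGC]$ with respect to geodesic cliquewidth $\gcw$.
A bound on either parameter bounds the length $\gcl(G)$ of a longest geodesic cycle.

They also show that, in the presence of $\EqGC$, monadic dependence fails beyond these parameters~\cite[Theorem~1.11]{COS26}.
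However, all their applications of the main theorem can be written with $\SP$ alone.
For this logic they observe that even cycles are still dependent~\cite[Proposition~7.9]{COS26}, and the boundary remains undetermined.
We determine it, and we extend the algorithm up to it.

\paragraph{Distance rank-width and the new meta-theorem.}
Rank-width measures a cut by the rank of the corresponding part of the adjacency matrix~\cite{OS06}.
We use the distance matrix instead, take ranks over $\mathbb R$, and call the resulting parameter the \emph{distance rank-width} $\drw(G)$.
Below, $N$ denotes the binary length of the input, including weights.

\begin{theorem}\label{thm:main}
Model checking, additive optimization, and counting of the satisfying or optimum assignments to free set variables can be performed within the following time bounds, where $f$ is computable.
\begin{enumerate}[label=(\roman*)]
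\item For $\varphi\in\CMSO[\SP]$, the time is $f(|\varphi|+\drw(G))N^{O(1)}$.
\item For $\varphi\in\CMSOtwo[\SP]$, the time is $f(|\varphi|+\drw(G)+\tw(G))N^{O(1)}$.
\item Both bounds hold for formulas that also contain $\EqGC$ if $\gcl(G)$ is added to the argument of~$f$.
\end{enumerate}
\end{theorem}

No decomposition is needed as part of the input.
By the next proposition, Theorem~\ref{thm:main} contains~\cite[Theorem~1.1]{COS26}.

\begin{proposition}\label{prop:compare}
Both $\drw(G)$ and $\gcl(G)$ are bounded by a computable function of $\gcw(G)$, and by a computable function of $\ctw(G)$.
\end{proposition}

Parts (i) and (ii) apply to strictly more classes.
Outerplanar graphs have unbounded $\ctw$ and $\gcw$, and we will see that they have bounded $\drw$.
Replacing the vertices of a connected graph by cliques only repeats rows and columns in the cuts that keep these cliques together, so there are dense examples as well.

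\paragraph{Logical limitations of the meta-theorem.}
A class is monadically dependent for a logic if no fixed interpretation in the logic obtains all graphs from colored members of the class.
In this sense, our parameters cannot be improved.

\begin{theorem}\label{thm:dependence}
Let $\CC$ be any graph class.
\begin{enumerate}[label=(\roman*)]
\item $\CC$ is monadically $\CMSO[\SP]$-dependent if and only if it has bounded distance rank-width.
\item $\CC$ is monadically $\CMSOtwo[\SP]$-dependent if and only if it has bounded distance rank-width and bounded treewidth.
\end{enumerate}
\end{theorem}

\paragraph{Minor-closed classes.}
For minor-closed classes we describe the boundary by two explicit families, and we show that it is also the boundary of tractability.
Let $t\ge2$.
The graph $\Theta_t$ consists of two vertices joined by $t$ internally disjoint paths of length~$t$.
The graph $\Lambda_t$ consists of three vertices $z_0,z_1,z_2$ and five internally disjoint paths of length~$t$: two from $z_0$ to $z_1$, two from $z_0$ to $z_2$, and one from $z_1$ to $z_2$.
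Thus $\Lambda_t$ is a subdivision of the multigraph $K_4/e$.

\begin{theorem}\label{thm:dichotomy}
Let $\CC$ be a minor-closed graph class.
\begin{enumerate}[label=(\roman*)]
\item If $\CC$ contains neither $\Theta_t$ nor $\Lambda_t$ for some $t$, then $\CC$ has bounded treewidth and bounded distance rank-width.
Hence the problems of Theorem~\ref{thm:main} for $\CMSOtwo[\SP]$ are fixed-parameter tractable on $\CC$ parameterized by $|\varphi|$ alone.
\item Otherwise, $\CC$ is monadically $\MSO[\SP]$-independent and has unbounded distance rank-width.
Model checking a fixed $\MSO[\SP]$ sentence is then NP-hard on members of $\CC$ with a fixed number of unary predicates.
\end{enumerate}
\end{theorem}

The $K_{2,s}$-minor-free graphs fall under (i) exactly when $s\le4$.
Mezzini~\cite{Mez18} gave a dedicated polynomial-time algorithm for \textsc{Geodetic Set} on outerplanar graphs.
We extend this result to a larger class and to the whole logic, with weights and counting.

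\paragraph{Proof techniques.}
The algorithm of~\cite{COS26} guesses distances modulo a constant.
It verifies the guess by a lifting argument of Boulinier, Petit, and Villain~\cite{BPV04}, which needs a short cycle basis.
We instead compute all distances modulo~$3$ and add them to the input.
It is folklore that these residues identify shortest paths.
We show that the expanded structure has bounded cliquewidth exactly when the graph has bounded distance rank-width.
Kant\'e and Rao~\cite{KR13} studied rank-width for matrices over finite fields.
Here we also have to recover adjacency from a real matrix with unbounded entries.

Most of the work lies in Theorem~\ref{thm:dichotomy}(i).
Large distance rank-width gives a large well-linked set~\cite{OS06}.
We locate this set around a long geodesic cycle, using a parity argument of the kind found in~\cite{DM18,CDN16}.
The excluded minors force the surrounding metric to be that of a theta graph, up to an additive error.
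We then sweep this theta graph with cuts of bounded rank, which contradicts well-linkedness.
The sweep generalizes the pairing of antipodal vertices in~\cite[Proposition~7.9]{COS26}.

\paragraph{Organization.}
Section~\ref{sec:residues} relates distance rank-width to distances modulo~$3$, and Section~\ref{sec:mc} derives Theorem~\ref{thm:main} and Proposition~\ref{prop:compare}.
Section~\ref{sec:minors} bounds the width under excluded minors.
Section~\ref{sec:boundaries} completes Theorems~\ref{thm:dependence} and~\ref{thm:dichotomy}, and Section~\ref{sec:applications} gives applications.

\section{Preliminaries}

\subsection{Graphs, distances, and cycles}

Graphs are finite, simple, and undirected.
We write $d=d_G$ for the distance, $\overline X$ for $V(G)\setminus X$, and $N(X)$ for the set of vertices in $\overline X$ with a neighbor in~$X$.
A cycle $C$ is \emph{geodesic} if $d_C$ and $d_G$ agree on it.
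Every other cycle is a sum modulo~$2$ of two shorter cycles, so every cycle is a sum of geodesic cycles.

Let $\cbl(G)$ be the least $L$ such that the cycles of length at most $L$ generate the binary cycle space, and let $\gcw(G)=\cw(G)+\cbl(G)$.
The parameter $\ctw(G)$ is the least width of a tree decomposition with connected bags.
By~\cite[Section~2.3 and Lemma~2.5]{COS26},
\begin{equation}\label{eq:known}
\tw(G)\le\ctw(G),\qquad \cbl(G)\le\gcl(G)\le2\ctw(G),\qquad \gcl(G)=O(\gcw(G)^2).
\end{equation}

\subsection{Rank-width and distance rank-width}

A \emph{decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of~$G$.
Each edge of the tree defines a cut $(X,\overline X)$.
Let $A$ be the adjacency matrix of $G$.
The \emph{rank-width} $\rw(G)$ is the least $k$ for which some decomposition has $\operatorname{rank}_{\mathbb F_2}A[X,\overline X]\le k$ on all its cuts.
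It is the maximum of the rank-widths of the components.
We have $\rw\le\cw\le2^{\rw+1}-1$~\cite{OS06} and $\rw\le\tw+1$~\cite{Oum08}.

\begin{definition}[Distance rank-width]
Let $G$ be connected with distance matrix $D$, and put
\[
\rho(X):=\operatorname{rank}_{\mathbb R}D[X,\overline X].
\]
Then $\drw(G)$ is the least $k$ for which some decomposition has $\rho(X)\le k$ on all its cuts.
For a disconnected graph, we take the maximum over the components.
\end{definition}

Like the cut-rank function of any symmetric matrix, $\rho$ is symmetric and submodular, with $\rho(\varnothing)=0$ and $\rho(\{v\})\le1$.
The theorem of Oum and Seymour on well-linked sets for such functions gives the following.

\begin{theorem}[{\cite[Section~5]{OS06}}]\label{thm:linked}
If $G$ is connected and $\drw(G)>k$, then there is a set $W$ of $k$ vertices such that $\min\{|W\cap X|,|W\setminus X|\}\le\rho(X)$ for all $X\subseteq V(G)$.
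\end{theorem}

\subsection{Counting monadic second-order logic}

We follow the conventions of~\cite{COS26}.
The logic $\MSO$ quantifies over vertices and vertex sets, $\CMSO$ adds atoms $|X|\equiv a\pmod m$, and $\CMSOtwo$ also quantifies over edges and edge sets.
Inputs may carry unary predicates.
In \emph{additive optimization}, each free set variable comes with signed binary weights on the elements, and the total weight of a satisfying assignment is minimized or maximized.

An \emph{interpretation} consists of a domain formula $\nu(x)$ and an adjacency formula $\eta(x,y)$.
A class is \emph{monadically $\mathcal L$-independent} if one $\mathcal L$-interpretation produces all finite graphs from expansions of its members by finitely many unary predicates.
Otherwise it is \emph{monadically $\mathcal L$-dependent}.
We use two classical results, in the form stated in~\cite[Theorems~2.9 and~7.2]{COS26}.

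\begin{theorem}[\cite{CMR00,OS06,CE12}]\label{thm:cmr}
Model checking, additive optimization, and counting of satisfying or optimum assignments for $\varphi\in\CMSO$ take time $f(|\varphi|+\cw(G))N^{O(1)}$, for a computable~$f$.
\end{theorem}

\begin{theorem}[\cite{CO07,See91}]\label{thm:co}
A class is monadically $\CMSO$-dependent if and only if it has bounded cliquewidth.
It is monadically $\CMSOtwo$-dependent if and only if it has bounded treewidth.
\end{theorem}

\section{Expressing shortest paths by distances modulo three}\label{sec:residues}

We first compare three measures of a single cut.
We then encode the residues of all distances in an ordinary graph.

\subsection{The rank of a cut}

\begin{lemma}\label{lem:cut}
Let $G$ be connected, let $X\subseteq V(G)$, and put $Y:=\overline X$ and $r:=\rho(X)$.
Let $p$ be the number of distinct rows of $A[X,Y]$, and let $q$ be the number of distinct rows of $D[X,Y]$ modulo~$3$.
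Then
\[
q\le3^r,\qquad p\le2^{15^r},\qquad r\le q3^p+p.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are nonempty.
Reducing an integer matrix modulo~$3$ does not increase its rank, which gives the first bound.

For the second, choose $x_1,\dots,x_p\in X$ with distinct neighborhoods in $Y$, listed by nondecreasing size of these neighborhoods.
For $a<b$ define
\[
w_{ab}(y):=\frac{d(x_a,y)-d(x_b,y)}{d(x_a,x_b)}\qquad(y\in Y).
\]
These vectors lie in the unit ball of the row space of $D[X,Y]$ under the maximum norm.
Let $a<b<c$.
Some $y\in Y$ is adjacent to $x_b$ but not to $x_a$.
With $s:=d(x_a,y)\ge2$, we get $w_{ab}(y)\ge(s-1)/(s+1)\ge1/3$, whereas $w_{bc}(y)\le0$.
Hence $\|w_{ab}-w_{bc}\|_\infty\ge1/3$.

By the usual volume bound, the unit ball of an $r$-dimensional normed space can be partitioned into at most $15^r$ parts of diameter at most $2/7$.
We finish with the standard argument for coloring shift graphs.
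Let $\Gamma_b$ be the set of parts containing some $w_{bc}$ with $c>b$.
For $a<b$, the part of $w_{ab}$ belongs to $\Gamma_a\setminus\Gamma_b$.
The sets $\Gamma_1,\dots,\Gamma_p$ are therefore distinct, and $p\le2^{15^r}$.

For the third bound, put $Y':=Y\cup\{x_1,\dots,x_p\}$.
Every component of $G[Y]$ has a neighbor in $X$, and hence among the $x_a$.
So $G[Y']$ has at most $p$ components.
The matrix $D[X,Y']$ has at most $q3^p$ distinct rows modulo~$3$.
The difference of two congruent rows is divisible by~$3$ and changes by at most~$2$ across an edge, so it is constant on each component of $G[Y']$.
Thus all rows lie in the span of $q3^p$ rows and $p$ indicator vectors.
\end{proof}

\subsection{The residue graph}

The \emph{residue graph} $G^*$ has vertex set $V(G)\times\{0,1,2\}$, and we call $V(G)\times\{i\}$ its layer~$i$.
Layer $0$ is a copy of~$G$.
For $i\in\{1,2\}$, we join $(u,i)$ to $(v,i)$ if $d(u,v)$ is finite and congruent to $i$ modulo~$3$, and we join every $(v,0)$ to $(v,i)$.
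We obtain $G^+$ from $G^*$ by adding, for each edge $uv$ of $G$, an \emph{edge vertex} adjacent to $(u,0)$ and $(v,0)$.

\begin{lemma}\label{lem:residue}
There is a computable function $h$ such that every graph $G$ satisfies
\[
\rw(G^*)\le h(\drw(G)),\qquad \rw(G^+)\le h(\drw(G)+\tw(G)),\qquad \drw(G)\le h(\rw(G^*)).
\]
\end{lemma}

\begin{proof}
We may assume that $G$ is connected.
Take a decomposition of $G$ with $\rho\le r$ on all cuts, and replace each leaf $v$ by a subtree on the three copies of~$v$.
The cuts inside these subtrees have rank at most three.
Every other cut has a side $X\times\{0,1,2\}$ with $\rho(X)\le r$.
Its matrix is block diagonal, and by Lemma~\ref{lem:cut} its rank is at most $2^{15^r}+2\cdot3^r$.

For $G^+$, let $w:=\tw(G)$ and orient $G$ with out-degrees at most~$w$.
Place each edge vertex in the subtree of its tail.
The cuts inside the subtrees now have rank at most $w+3$.
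For any other cut, the edges of $G$ between $X$ and $\overline X$ form at most $p\le2^{15^r}$ complete bipartite graphs.
Each of these has a side with at most $w$ vertices, since $\tw(K_{w+1,w+1})>w$.
So a set $Q$ of at most $pw$ vertices covers all these edges.
Every new edge of $G^+$ across the cut is incident with a vertex of $Q\times\{0\}$ or with an edge vertex whose tail is in~$Q$.
The rank therefore grows by at most $(w+1)pw$.

Conversely, take a decomposition of $G^*$ of width $k$ and restrict it to layer~$0$.
Each resulting cut $(X,Y)$ of $G$ comes from a cut $(Z,\overline Z)$ of $G^*$ of rank at most~$k$, with $X\times\{0\}\subseteq Z$.
In the notation of Lemma~\ref{lem:cut}, this gives $p\le2^k$.
Fix $i\in\{1,2\}$.
The vertices $v\in X$ with $(v,i)\notin Z$ give an identity submatrix with rows $(v,0)$ and columns $(v,i)$, so there are at most $k$ of them.
Likewise, at most $k$ vertices $v\in Y$ have $(v,i)\in Z$.
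After deleting these rows and columns, the $0/1$-matrix of the relation $d\equiv i$ on $X\times Y$ is a submatrix of the cut matrix of~$Z$.
Its rank over $\mathbb F_2$ before the deletion is thus at most $3k$.
Hence $q\le2^{6k}$, and Lemma~\ref{lem:cut} bounds $\rho(X)$.
\end{proof}

We name the layers and the set of edge vertices by unary predicates.

\begin{lemma}\label{lem:translation}
Every $\varphi\in\CMSO[\SP]$ can be effectively translated into a $\CMSO$ formula whose satisfying assignments in $G^*$ are exactly those of $\varphi$ in $G$, placed in layer~$0$.
The same holds for $\CMSOtwo[\SP]$ and $G^+$, with edges represented by edge vertices.
\end{lemma}

\begin{proof}
Suppose that $P$ induces a path $v_0\cdots v_\ell$ with $v_0=x$ and $v_\ell=y$, which is an ordinary $\MSO$ condition.
We claim that the path is shortest if and only if every $u\in P\setminus\{y\}$ has a neighbor $u'\in P$ with $d(x,u')\equiv d(x,u)+1\pmod3$.
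The condition is clearly necessary.
For adjacent vertices, the congruence means $d(x,u')=d(x,u)+1$.
So the condition gives $d(x,v_i)=i$ by induction on $i$, as $v_{i-1}$ cannot serve as the neighbor for~$v_i$.

For $i\in\{1,2\}$, two vertices of layer $0$ have distance congruent to $i$ exactly when their neighbors in layer $i$ are adjacent.
Within a component, residue $0$ is the remaining case.
We can thus replace each $\SP$ atom by an $\MSO$ formula, and restrict all free and bound variables of $\varphi$ to layer $0$ or to the edge vertices, according to their sort.
\end{proof}

\section{Model checking with shortest paths}\label{sec:mc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct $G^*$ or $G^+$ by breadth-first search, transfer the weights and predicates, and translate $\varphi$ by Lemma~\ref{lem:translation}.
Satisfying assignments correspond bijectively and keep their weights.
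Parts (i) and (ii) now follow from Lemma~\ref{lem:residue} and Theorem~\ref{thm:cmr}.

A set $C$ induces a geodesic cycle if and only if it induces a cycle and any two of its vertices are joined by a shortest path inside~$C$.
This is expressible with $\SP$.
Using (i), we can therefore find $g=\gcl(G)$ by testing, for $g=0,1,2,\dots$, whether all geodesic cycles have at most $g$ vertices.
The equality in an $\EqGC$ atom then says that $d(x,y)=j=d(u,v)$ for some $j\le g$, which is a first-order condition of length depending on~$g$.
This reduces (iii) to (i) and (ii).
\end{proof}

For the comparison with the earlier parameters, we use the following lifting lemma.

\begin{lemma}[{\cite[Lemma~3.4]{COS26}}, after \cite{BPV04}]\label{lem:lift}
Let $M\ge3$ and $M>\cbl(G)$.
Let $c\colon V(G)\to\mathbb Z/M\mathbb Z$ change by $-1$, $0$, or $1$ across each edge.
Then $c$ is the reduction of a map $\lambda\colon V(G)\to\mathbb Z$ that changes by at most one across each edge.
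\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
By~\eqref{eq:known}, it suffices to bound $\drw(G)$ in terms of $\rw(G)$ and $\cbl(G)$, for connected~$G$.
Let $M$ be the least multiple of $3$ exceeding $\cbl(G)$.
Consider a cut $(X,Y)$ of an optimal decomposition for rank-width.
Group the vertices of $X$ by their neighborhoods in $Y$ into classes $X_1,\dots,X_p$, where $p\le2^{\rw(G)}$, and let $Y_i$ be the neighborhood of $X_i$ in~$Y$.
For $x\in X$, record the set of residues modulo $M$ that $d(x,\cdot)$ takes on each $X_i$ and on each~$Y_i$.
There are at most $2^{2pM}$ records.

Suppose that $x$ and $x'$ have the same record.
Define $c$ modulo $M$ as $d(x,\cdot)$ on $X$ and as $d(x',\cdot)$ on~$Y$.
The sets $X_i$ and $Y_i$ are completely joined and the records agree.
Hence the set of values of $c$ on the neighbors of a vertex of $X$ is the same as for $d(x,\cdot)$ modulo~$M$, and for a vertex of $Y$ it is the same as for $d(x',\cdot)$.
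So $c$ satisfies the hypothesis of Lemma~\ref{lem:lift}, and every vertex $v\ne x$ has a neighbor with value $c(v)-1$.

Take a lift $\lambda$ with $\lambda(x)=0$.
From any vertex $v$, we can descend in unit steps until we reach~$x$, so $\lambda(v)\ge d(x,v)$.
The reverse inequality holds because $\lambda$ changes by at most one across each edge.
Therefore $d(x,\cdot)\equiv d(x',\cdot)\pmod M$ on~$Y$.
This gives $q\le2^{2pM}$, and Lemma~\ref{lem:cut} bounds $\rho(X)$.
\end{proof}

\section{Bounding distance rank-width on minor-closed classes}\label{sec:minors}

In this section we prove the structural part of Theorem~\ref{thm:dichotomy}.

\begin{theorem}\label{thm:structure}
For every $t\ge2$, the graphs with neither $\Theta_t$ nor $\Lambda_t$ as a minor have bounded distance rank-width.
\end{theorem}

We begin with a sufficient condition for a cut to have small rank, and we find such cuts in theta graphs.
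We then reduce a hypothetical counterexample to a theta graph.
The reduction uses an ultrafilter and gives no explicit bound, but the algorithm does not need one.

\subsection{Cuts with additive distances}

A function on a \emph{rectangle} $X'\times Y'$ is \emph{additive} if it has the form $\alpha(x)+\beta(y)$ with integer-valued $\alpha$ and~$\beta$.

\begin{lemma}\label{lem:additive}
Let $G$ be connected, and let $Z$ contain an end of every edge between $X$ and~$\overline X$.
Suppose that $X\times\overline X$ is partitioned into $m$ rectangles, on each of which $d$ differs from an additive function by at most an integer~$c$.
Then $\rho(X)\le m\bigl((2c+2)^{|Z|}+2\bigr)$.
\end{lemma}

\begin{proof}
Fix one rectangle $X'\times Y'$ and its functions $\alpha,\beta$.
For $z\in Z$, put $\alpha_z(x):=d(x,z)-\alpha(x)$ and $\beta_z(y):=d(z,y)-\beta(y)$.
Every path from $X$ to $\overline X$ meets $Z$, so the error is
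\[
e(x,y):=d(x,y)-\alpha(x)-\beta(y)=\min_{z\in Z}\bigl(\alpha_z(x)+\beta_z(y)\bigr)\in[-c,c].
\]
Let $\mu_z$ be the minimum of $\alpha_z$ on $X'$.
Then $\mu_z+\beta_z(y)\ge-c$ for all $y\in Y'$.
If $\alpha_z(x)>\mu_z+2c$, the term of $z$ exceeds $c$ and does not attain the minimum.
The row $e(x,\cdot)$ is therefore determined by the numbers $\min\{\alpha_z(x)-\mu_z,\,2c+1\}$ for $z\in Z$.
So $e$ has at most $(2c+2)^{|Z|}$ distinct rows, and the additive part has rank at most two.
Summing over the rectangles gives the bound.
\end{proof}

A \emph{theta graph} consists of two \emph{poles} $u,v$ and $k\ge2$ internally disjoint $u$-$v$ paths of length at least two, called \emph{strands}.

\begin{lemma}\label{lem:theta}
Let $T$ be a theta graph with $k$ strands.
There are at most $k+1$ increasing chains of vertex sets, each starting with $\varnothing$, whose last members together cover all but at most $4k$ vertices.
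Moreover, every member $I$ of a chain has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It has at most $2k$ more vertices than its predecessor, and at most $2k$ edges leave it.
\item The set $I\times\overline I$ can be partitioned into at most $4k$ rectangles on which $d_T$ is additive.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_T$, and put $a:=d(u,v)$ and $g(x):=d(x,u)-d(x,v)$.
Consider a strand $P$ of length $\ell$, put $b:=(\ell-a)/2$, and number its vertices by \emph{positions} $0,\dots,\ell$, starting at~$u$.
The subpath from $u$ to position $i$ is shortest if $i\le a+b$, and the subpath from $v$ is shortest if $i\ge b$.
Hence $g=-a$ at positions in $[0,b]$, $g=2i-\ell$ at positions $i\in[b,a+b]$, and $g=a$ at positions in $[a+b,\ell]$.
If $x$ is an internal vertex of $P$ and $y$ is not, then every $x$-$y$ path contains a pole, so
\begin{equation}\label{eq:poles}
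d(x,y)=\begin{cases}d(x,u)+d(u,y)&\text{if }g(x)+g(y)\le0,\\ d(x,v)+d(v,y)&\text{if }g(x)+g(y)\ge0.\end{cases}
\end{equation}

The first chain consists of the sets $I_\lambda:=\{x:|g(x)|<\lambda\}$ for $\lambda=0,1,\dots,a$.
Each of them meets each strand in an interval of positions inside $(b,a+b)$, and (i) holds.
Let $x\in I_\lambda$ lie on $P$ and let $y\notin I_\lambda$.
We distinguish four cases, by the sign of $g(y)$ and by whether $y$ is internal to~$P$.
If $y$ is not internal to $P$, then $g(x)+g(y)$ has the sign of $g(y)$, and \eqref{eq:poles} applies.
Otherwise, $y$ lies on a shortest path along $P$ from $x$ to the pole determined by this sign, and $d(x,y)$ is the difference of their positions.
This gives four rectangles per strand.
The last set $I_a$ covers all positions in $(b,a+b)$.

For each strand $P$ with $b>0$, we add one more chain.
Put $H:=a+b$.
For $\lambda=0,\frac12,1,\dots,b$, let $J_\lambda$ consist of the vertices of $P$ with positions in $(0,\lambda)\cup(H,H+\lambda)$.
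Again (i) holds.
Since $g=-a$ on the first interval and $g=a$ on the second, \eqref{eq:poles} handles all $y$ that are not internal to $P$ with two rectangles.

Two vertices of $P$ at positions $i,j$ have distance $\min\{|i-j|,\,2H-|i-j|\}$, because another strand has length~$a$.
The remaining pairs thus form four rectangles, with the following distances:
\[
\begin{array}{c|cc}
 & j\in[\lambda,H] & j\in[H+\lambda,\ell)\\ \hline
i\in(0,\lambda) & j-i & 2H+i-j\\
i\in(H,H+\lambda) & i-j & j-i
\end{array}
\]
In total we use $6\le4k$ rectangles.
On each strand, only the positions $0,b,H,\ell$ can remain uncovered.
\end{proof}

\subsection{Light and heavy sets}

Suppose from now on that Theorem~\ref{thm:structure} fails for some~$t$.
By Theorem~\ref{thm:linked}, there are connected graphs $G_n$ with neither $\Theta_t$ nor $\Lambda_t$ as a minor, and sets $W_n$ of $n$ vertices, such that
\begin{equation}\label{eq:linked}
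\min\{|W_n\cap X|,|W_n\setminus X|\}\le\rho(X)\qquad\text{for all }X\subseteq V(G_n).
\end{equation}

We fix a nonprincipal ultrafilter on $\mathbb N$ and drop the index~$n$.
Each vertex, set, or number below stands for a sequence with one term for each~$n$.
An assertion is meant to hold for all $n$ in some member of the ultrafilter.
A number is \emph{bounded} if it is at most some constant in this sense.
Otherwise it exceeds every constant.
A bounded nonnegative integer is equal to a constant.
If every member of a family of numbers is bounded, then one constant bounds them all, since we may choose the largest member for each~$n$.

Two vertices or sets are \emph{near} if their distance in $G$ is bounded, and \emph{far} otherwise.
A path is \emph{long} if its length is unbounded.
A set is \emph{small} if it has bounded size and its vertices are pairwise near.
A set $X$ is \emph{light} if $|W\cap X|$ is bounded, and \emph{heavy} if $\overline X$ is light.
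A union of boundedly many light sets is light, while $V(G)$ is not light.
In particular, any two heavy sets intersect.
By~\eqref{eq:linked}, a set $X$ with bounded $\rho(X)$ is light or heavy.

\begin{lemma}\label{lem:sweep}
Let $\varnothing=X_0\subseteq\dots\subseteq X_m$, where $m$ may be unbounded.
If every $\rho(X_i)$ is bounded and every $X_{i+1}\setminus X_i$ is light, then $X_m$ is light.
\end{lemma}

\begin{proof}
Let the constant $r$ bound all $\rho(X_i)$ and all $|W\cap(X_{i+1}\setminus X_i)|$.
If $|W\cap X_m|>r$, then the first $X_i$ with $|W\cap X_i|>r$ contains at most $2r$ vertices of~$W$.
This contradicts~\eqref{eq:linked}.
\end{proof}

\begin{lemma}\label{lem:heavy}
If $Z$ is small, then $G-Z$ has a heavy component.
\end{lemma}

\begin{proof}
We may assume that there is a vertex $z\in Z$.
Let $X$ be a union of components of $G-Z$.
On $X\times\overline X$, the distance differs from $d(x,z)+d(z,y)$ by a bounded amount, so $\rho(X)$ is bounded by Lemma~\ref{lem:additive}.
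If no component is heavy, then all components are light.
Adding them one at a time, Lemma~\ref{lem:sweep} shows that $\overline Z$ is light.
As $Z$ is light too, this is a contradiction.
\end{proof}

\subsection{Finding a geodesic cycle}

\begin{lemma}\label{lem:cycle}
There is a geodesic cycle $C$ with two far vertices such that every set $X$ that is disjoint from $C$ and has small $N(X)$ is light.
\end{lemma}

\begin{proof}
Call a set $S$ of bounded size \emph{splitting} if $G-S$ has no heavy component.
Since $\Theta_t$ is planar, $G$ has bounded treewidth~\cite{RS86}.
Hence there is a set of bounded size whose deletion leaves at most half of $W$ in each component, and this set is splitting.

Nearness partitions a set of bounded size into \emph{clusters}.
Choose a splitting set $S$ with the least number of clusters, say $S_1,\dots,S_m$.
By adding shortest paths within the clusters, we may assume that each $G[S_i]$ is connected.
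Lemma~\ref{lem:heavy} gives $m\ge2$.

By minimality, $G-(S\setminus S_1)$ has a heavy component $K$, and $G-S_1$ has a heavy component~$K'$.
The set $K\cap K'$ is heavy and is a union of components of $G-S$.
It therefore contains two distinct such components $B$ and $B'$.
Both have a neighbor in $S_1$, because $K$ is connected and $K\cap S\subseteq S_1$.
Take one edge from $S_1$ to $B$ and one from $S_1$ to $B'$, and join their ends by a path in $K'$ and a path in~$S_1$.
The resulting cycle has exactly one edge between $B$ and~$S_1$.

This cycle is a sum of geodesic cycles, so some geodesic cycle $C$ has an odd number of edges between $B$ and~$S_1$.
The total number of edges of $C$ leaving $B$ is even.
Hence $C$ meets $S_1$ and another cluster, say~$S_2$, and so it has two far vertices.

Now let $X$ be nonempty and disjoint from $C$, with $Z:=N(X)$ small.
Let $L$ be the heavy component of $G-Z$.
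If $X$ is not light, then it meets $L$.
In that case $L\subseteq X$, and $L$ is disjoint from~$C$.
Obtain $S'$ from $S$ by deleting each of $S_1,S_2$ that is far from $Z$, and then adding~$Z$.
The set $Z$ is near at most one cluster.
So either both clusters are deleted, or one is deleted and $Z$ joins the other.
In both cases, $S'$ has fewer than $m$ clusters, and thus $G-S'$ has a heavy component~$L'$.

Since $L'$ meets $L$ and avoids $Z$, we have $L'\subseteq L$.
A deleted cluster is connected, avoids $Z$, and contains a vertex of $C$, so it is disjoint from~$L$.
Hence the connected heavy set $L'$ avoids all of $S$, although $S$ is splitting.
This contradiction shows that $X$ is light.
\end{proof}

\subsection{From the cycle to a theta graph}

\begin{definition}[Frame]
A \emph{frame} is a subgraph $F$ of $G$ that contains $C$, together with two \emph{poles} $U_1,U_2\subseteq V(F)$, such that the following conditions hold.
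\begin{enumerate}[label=(\roman*)]
\item The poles have bounded size, are connected in $F$, and are far from each other.
\item $F$ is the union of $F[U_1]$, $F[U_2]$, and $k\ge2$ paths from $U_1$ to $U_2$, called \emph{strands}, whose interiors are disjoint from each other and from the poles.
\item The difference $d_F(x,y)-d_G(x,y)$ is bounded for $x,y\in V(F)$.
\end{enumerate}
\end{definition}

The cycle $C$ is a frame, with any two far vertices as poles.
Contracting the poles of a frame gives a theta graph with long strands, so $k<t$.
In particular, a frame has bounded maximum degree.
By (iii), every subset of $V(F)$ whose vertices are pairwise near is therefore small.

\begin{lemma}\label{lem:frame}
There is a frame $F$ such that $N(B)$ is small for every component $B$ of $G-V(F)$.
\end{lemma}

\begin{proof}
Choose a frame with the largest number $k$ of strands, and take $F=C$ if $k=2$.
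Suppose that $N(B)$ contains two far vertices, for some component~$B$.
We first arrange that every vertex of $N(B)$ is near a pole, and we then construct a frame with $k+1$ strands.

\emph{Two strands.}
Take two far vertices of $N(B)$ as the poles of~$C$.
Suppose that a third vertex of $N(B)$ is far from both.
These three vertices are the leaves of a subdivided claw whose other vertices lie in~$B$.
The leaves are pairwise far, so they divide $C$ into three long arcs, and at least two legs of the claw are long.
Contract the remaining leg.
Its leaf is now joined to each of the other two leaves by a leg and by an arc, and those two are joined by the third arc.
This gives a $\Lambda_t$ minor, a contradiction.

\emph{At least three strands.}
Suppose that $a\in N(B)$ is far from both poles.
Some $b\in N(B)$ is far from $a$, and there is a long $a$-$b$ path $Q$ with interior in~$B$.
Contract the poles to vertices $u_1,u_2$.
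Let $P_1,P_2,P_3$ be distinct strands, with $a$ on $P_1$ and $b$ on $P_1$ or~$P_2$.
Both segments of $P_1$ from $a$ to a pole are long.
\begin{itemize}
\item If $b$ lies on $P_1$, say between $a$ and $u_2$ or at $u_2$, contract the segment from $b$ to $u_2$.
Then $u_2$ is joined to $a$ by $Q$ and by the $b$-$a$ segment of $P_1$, and it is joined to $u_1$ by $P_2$ and~$P_3$.
\item If $b$ is internal to $P_2$, we may assume that the $b$-$u_1$ segment of $P_2$ is long, and we contract the $b$-$u_2$ segment.
Then $u_2$ is joined to $a$ by $Q$ and by a segment of $P_1$, and it is joined to $u_1$ by a segment of $P_2$ and by~$P_3$.
\end{itemize}
In both cases these four paths are long.
Together with the $a$-$u_1$ segment of $P_1$, they give a $\Lambda_t$ minor, again a contradiction.

\emph{Adding a strand.}
Every vertex of $N(B)$ is now near a pole.
By (iii), we can enlarge the poles by initial segments of the strands, of bounded length, so that $N(B)\subseteq U_1\cup U_2$.
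The result is still a frame.
Both sets $N_i:=N(B)\cap U_i$ are nonempty, since $N(B)$ contains two far vertices.
Let $Q$ be a shortest path from $N_1$ to $N_2$ with interior in $B$, and put $F':=F\cup Q$.
Conditions (i) and (ii) hold for $F'$ with $k+1$ strands.

To check (iii), let $R$ be a shortest path in $G$ between $x,y\in V(F')$.
If $R$ lies in $B$, then by the choice of $Q$ it is no shorter than the $x$-$y$ subpath of~$Q$.
Otherwise, let $x'$ and $y'$ be the first and last vertices of $R$ outside~$B$.
Both belong to~$F$.
If $x'\ne x$, then $x$ is internal to $Q$ and $x'\in N_i$ for some~$i$.
By the choice of $Q$, the subpath of $Q$ from $x$ to $N_i$ has length at most $d_G(x,x')$, and its end has bounded distance from $x'$ in~$F$.
So $d_{F'}(x,x')-d_G(x,x')$ is bounded.
The same holds for $y'$ and $y$, and condition (iii) for $F$ applies to $x'$ and~$y'$.
Adding the three bounds proves (iii) for $F'$, which contradicts the maximality of~$k$.
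\end{proof}

\subsection{Sweeping the graph}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the frame $F$ of Lemma~\ref{lem:frame}, and let $T$ be the theta graph obtained by contracting its poles.
For each component $B$ of $G-V(F)$, fix one vertex of $N(B)$ and call it the \emph{anchor} $\hat x$ of every $x\in B$.
For $x\in V(F)$, put $\hat x:=x$.
Let $\pi(x)$ be the image of $\hat x$ in~$T$.

Every fiber of $\pi$ is light.
Indeed, it consists of a small subset of $V(F)$ and a union $X$ of components of $G-V(F)$.
All vertices of $N(X)$ lie in $F$ and are near that subset, so $N(X)$ is small.
Thus $X$ is light by Lemma~\ref{lem:cycle}.

If $\pi(x)\ne\pi(y)$, then $x$ and $y$ do not lie in a common component of $G-V(F)$.
Every $x$-$y$ path therefore first meets $F$ near $\hat x$ and last meets it near~$\hat y$.
By condition (iii) for frames, the difference
\begin{equation}\label{eq:approx}
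d_G(x,y)-\bigl(d_G(x,\hat x)+d_T(\pi(x),\pi(y))+d_G(\hat y,y)\bigr)
\end{equation}
is bounded.

Let $I$ be a member of one of the chains that Lemma~\ref{lem:theta} gives for $T$, and put $X:=\pi^{-1}(I)$.
An edge $xy$ between $X$ and $\overline X$ has an end $x$ in $F$, and $d_T(\pi(x),\pi(y))$ is bounded by~\eqref{eq:approx}.
Hence $\pi(x)$ has bounded distance in $T$ from one of the at most $2k$ edges leaving~$I$.
Only boundedly many vertices of $F$ have this property, and they cover all edges between $X$ and~$\overline X$.
The preimages of the rectangles of Lemma~\ref{lem:theta} partition $X\times\overline X$.
By~\eqref{eq:approx}, $d_G$ is additive on each of them up to a bounded error.
So $\rho(X)$ is bounded by Lemma~\ref{lem:additive}.

Consecutive sets $\pi^{-1}(I)$ in a chain differ in at most $2k$ fibers.
By Lemma~\ref{lem:sweep}, the last set of each chain is light.
These at most $k+1$ sets, together with at most $4k$ further fibers, cover $V(G)$.
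Hence $V(G)$ is light, which is the desired contradiction.
\end{proof}

\section{Logical boundaries and computational hardness}\label{sec:boundaries}

\subsection{Dependence for the shortest-path predicate}

\begin{proof}[Proof of Theorem~\ref{thm:dependence}]
Suppose that $\CC$ has bounded distance rank-width.
By Lemma~\ref{lem:residue}, the graphs $G^*$ with $G\in\CC$ have bounded cliquewidth.
Lemma~\ref{lem:translation} turns any $\CMSO[\SP]$-interpretation on $\CC$ into a $\CMSO$-interpretation on these graphs.
By Theorem~\ref{thm:co}, it cannot produce all graphs.
If treewidth is also bounded, the same argument with $G^+$ gives $\CMSOtwo[\SP]$-dependence.

Suppose that $\CC$ has unbounded distance rank-width.
By Lemma~\ref{lem:residue} and Theorem~\ref{thm:co}, a fixed $\CMSO$-interpretation produces all graphs from unary expansions of the graphs~$G^*$.
We can evaluate its formulas in $G$ using $\CMSO[\SP]$.
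A subset of $V(G^*)$ is represented by three subsets of $V(G)$, and a vertex by a vertex of $G$ and a case distinction on its layer.
Adjacency in layer $i\in\{1,2\}$ is expressed by
\[
\exists P\,\bigl(\SP(P,x,y)\wedge|P|\equiv i+1\!\!\pmod3\bigr).
\]

It remains to make each output vertex a vertex of~$G$.
Given a graph $H$, apply the interpretation to obtain the lexicographic product $H[H[H]]$.
Every $3$-coloring of this product has a monochromatic induced copy of~$H$.
Indeed, in a product $H[K]$, a given color either occurs in all copies of $K$ or is missing from one of them.
So some layer $i$ contains an induced copy of $H$ in the output.
We mark the corresponding vertices of $G$ by a new predicate $L_i$, and leave the other two of $L_0,L_1,L_2$ empty.
We take $L_0\cup L_1\cup L_2$ as the domain, and on $L_i$ we use the translated adjacency formula for layer~$i$.
This fixed interpretation produces $H$, so $\CC$ is $\CMSO[\SP]$-independent.

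Finally, a $\CMSOtwo[\SP]$-dependent class is dependent for both $\CMSO[\SP]$ and $\CMSOtwo$.
It thus has bounded distance rank-width and, by Theorem~\ref{thm:co}, bounded treewidth.
\end{proof}

\subsection{Encodings in the two obstructions}

We define a square array using only the formula
\[
\Tie(x,y):=\exists P\,\exists Q\,\bigl(P\ne Q\wedge\SP(P,x,y)\wedge\SP(Q,x,y)\bigr).
\]
In $\Lambda_t$, we lay the array out along a path, as is done with a numerical distance threshold in~\cite[Section~7]{COS26}.
Here the jump between rows comes from composing four ties.

\begin{lemma}\label{lem:array}
For each of the families $(\Theta_t)$ and $(\Lambda_t)$, there are two fixed $\MSO[\SP]$ formulas with the following property.
Given an even $m\ge4$, we can construct in time polynomial in $m$ a minor of a member of the family, with a fixed number of unary predicates.
It has $m^2$ marked \emph{cells} arranged in an $m\times m$ array, and the formulas express that two cells share a row and that they share a column.
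\end{lemma}

\begin{proof}
For the first family, take $m$ strands of length $m+1$.
The cell $(i,j)$ is the vertex at position $j$ of strand $i$, for $1\le i,j\le m$.
The rows are the components of the subgraph induced by the cells.
Two cells in one row have a unique shortest path.
For cells $(i,j)$ and $(i',j')$ with $i\ne i'$, the only candidates are the routes through one pole, of lengths $j+j'$ and $2(m+1)-j-j'$.
So $\Tie$ holds for two cells exactly when $i\ne i'$ and $j+j'=m+1$.
As $m\ge3$, two cells share a column if and only if both are tied with a common cell.

For the second family, put $a:=m^2+1$.
Take $z_0$-$z_1$ paths $A_1,A_2$ and $z_0$-$z_2$ paths $B_1,B_2$ of length $a$, and a $z_1$-$z_2$ path of length~$m$.
This graph is a minor of~$\Lambda_a$.
Mark the interiors of $A_1,A_2,B_1,B_2$ by four predicates.
For $0<j<a$, write $A_i(j)$ and $B_i(j)$ for the vertices at position $j$, counted from~$z_0$.

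Consider vertices at positions $j$ and $j'$ on two different marked paths.
The direct route through $z_0$ has length $j+j'$.
The direct route avoiding $z_0$ has length $2a-j-j'$ for the pairs $A_1,A_2$ and $B_1,B_2$, and length $2a+m-j-j'$ for a pair $A_i,B_{i'}$.
Every other route contains a whole marked path and is longer than $j+j'$.
Thus $\Tie$ holds exactly when $j+j'=a$ in the first case, and when $j+j'=a+m/2$ in the second.
Following ties through $A_2,B_1,B_2,A_1$ in this order gives
\[
A_1(j)\to A_2(a-j)\to B_1(j+m/2)\to B_2(a-j-m/2)\to A_1(j+m).
\]
All these vertices exist when $0<j<a-m$.
Hence a fixed formula defines the shift by $m$ on the interior of~$A_1$.

Let the cell $(i,j)$ be $A_1((i-1)m+j)$.
The columns are the components of the shift relation.
If we color the cells by the parity of $i$, the rows are the monochromatic components.
Both are definable in $\MSO[\SP]$.
\end{proof}

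\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
In case (i), treewidth is bounded because $\CC$ excludes a planar graph~\cite{RS86}.
The remaining assertions follow from Theorems~\ref{thm:structure} and~\ref{thm:main}.

In case (ii), $\CC$ contains infinitely many members of one of the two families.
Each family is a chain under taking minors, so $\CC$ contains all graphs that Lemma~\ref{lem:array} constructs for this family.
Given a graph $H$ on $\{1,\dots,h\}$, take the least even $m\ge\max\{h,4\}$.
Mark the cells $(i,i)$ with $i\le h$ as the domain.
Mark the cells $(i,j)$ with $ij\in E(H)$ by a second predicate.
Declare domain cells $x,y$ adjacent if some cell with the second mark lies in the row of $x$ and the column of~$y$.

This fixed $\MSO[\SP]$-interpretation produces~$H$.
So $\CC$ is independent, and it has unbounded distance rank-width by Theorem~\ref{thm:dependence}.
The construction takes polynomial time.
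Substituting the interpretation into the sentence for $3$-colorability gives a fixed NP-hard sentence.
\end{proof}

\section{Algorithmic applications}\label{sec:applications}

The problems \textsc{Geodetic Set}, \textsc{Convex Hull}, \textsc{Strong Metric Dimension}, \textsc{Monitoring Edge-Geodetic Set}, and \textsc{Mutual Visibility} ask for a smallest or largest vertex set satisfying a fixed $\MSO[\SP]$ formula.
\textsc{Isometric Path Partition} amounts to maximizing an edge set subject to a fixed $\CMSOtwo[\SP]$ formula.
The definitions and formulas are given in~\cite[Sections~1 and~8]{COS26}.
We take the input graphs to be connected.

\begin{corollary}
The first five problems are FPT w.r.t.\ $\drw$, and \textsc{Isometric Path Partition} is FPT w.r.t.\ $\drw+\tw$.
The same holds for weighted optimization and for counting their solutions.
\end{corollary}

The dichotomy also gives a sharp threshold for excluded complete bipartite minors.

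\begin{corollary}\label{cor:k2s}
The class of $K_{2,s}$-minor-free graphs falls under Theorem~\ref{thm:dichotomy}(i) for $s\le4$, and under Theorem~\ref{thm:dichotomy}(ii) for $s\ge5$.
\end{corollary}

\begin{proof}
The graph $K_{2,4}$ is a minor of $\Theta_4$.
It is also a minor of $\Lambda_4$, as we see by contracting the $z_1$-$z_2$ path.
The cycle space of $\Lambda_t$ has dimension three, while that of $K_{2,5}$ has dimension four.
So no $\Lambda_t$ has a $K_{2,5}$ minor.
\end{proof}

\begin{corollary}
On every class as in Theorem~\ref{thm:dichotomy}(i), model checking and cardinality optimization for a fixed $\CMSOtwo[\SP]$ formula take time $O(n^2)$, where $n=|V(G)|$.
In particular, all six problems above can be solved in quadratic time on $K_{2,4}$-minor-free graphs, and hence on outerplanar graphs.
\end{corollary}

\begin{proof}
The input has $O(n)$ edges.
So $G^+$ has $O(n)$ vertices and can be built in time $O(n^2)$.
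Its rank-width is bounded, and the algorithm of Fomin and Korhonen~\cite{FK22} finds a cliquewidth expression of bounded width in time $O(n^2)$.
Given this expression, model checking and cardinality optimization for the translated formula take linear time~\cite{CMR00,CE12}.
\end{proof}

\section*{AI methodology}
The results and the text of this paper were produced by an AI model.
The proofs have not been refereed or formally verified.

\end{document}
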